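# Parallel Poly Pushdown Groups and the Word Problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An automatic group has normal forms which can be recognized, and whose multiplication by generators can be checked, by finite state automata [ECHLPT]. Many groups in which computation is easy have no such structure, and several wider classes have been proposed. Baumslag, Shapiro and Short [BSS] replace each finite state automaton by finitely many deterministic pushdown automata which examine the same input independently. This gives the class $\mathcal P$ of *parallel poly pushdown groups*. The definitions are recalled in §2.

It is shown in [BSS] that $\mathcal P$ groups have solvable word problem and that $\mathcal P$ is closed under direct, free and wreath products. The class is also shown to contain the finitely generated nilpotent groups of class two, the integral unitriangular groups and the groups of geometrizable 3-manifolds. Three questions are left open. Is every finitely generated nilpotent group in $\mathcal P$? Does a $\mathcal P$ group have a $\mathcal P$ structure over every generating set? How long can the normal forms be?

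Later work has dealt mainly with neighbouring classes. Gilman, Holt and Rees [GHR] embed every polycyclic-by-finite group in a group with a real-time combing. Kharlampovich, Khoussainov and Miasnikov [KKM] allow normal forms which are not words in the generators. In that setting Elder and Taback [ET] show that quasigeodesic deterministic context-sensitive structures exist exactly when the word problem is deterministic context-sensitive, and Berdinsky, Elder and Kruengthomya [BEK] give every finitely generated nilpotent group a regular normal form with polynomial time multiplication. As far as we know, the three questions have remained open.

We answer them by determining the class $\mathcal P$.

**Theorem 4.1.** *A finitely generated group is in $\mathcal P$ if and only if it has solvable word problem. In that case it has, over every generating set, a $\mathcal P$ structure in which the language and each multiplier are defined by two real-time counter automata.*

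In particular $\mathcal P$ contains all finitely generated nilpotent, polycyclic and linear groups.

Our normal form for $g$ records a computation which names $g$ and its neighbours. The ingredients have a long history. Two pushdown automata can check the record of a computation [GGH], two counters can simulate any machine [M], and a few stacks can check a record whose length is proportional to the running time [BGr]. Padding normal forms by trivial words is used in [GHR, §2] to turn recursively enumerable combings into real-time ones. Here we must also check multiplication, with no fellow traveller property and no additional machines.

The same method determines, up to constants, how short the normal forms can be made (Theorem 5.1). It has the following consequence.

**Corollary 5.3.** *For every computable nondecreasing function $f$ there is a finitely presented $\mathcal P$ group none of whose $\mathcal P$ structures has length function $\preceq f$.*

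For nilpotent groups, on the other hand, the record of the computation costs only a constant factor.

**Theorem 6.1.** *A finitely generated virtually nilpotent group has, over every generating set, a $\mathcal P$ structure with two machines in which the normal form of $g$ has length $O(|g|+1)$.*

The nilpotent examples of [BSS] have regular languages of normal forms. We prove that this is impossible in general, and that the number two in Theorems 4.1 and 6.1 cannot be lowered.

**Theorem 6.3.** *Let $L$ be a $\mathcal P$ structure for a free nilpotent group of rank at least two and class $c$. If $c\ge4$, then $L$ is not regular. If $c\ge15$, then neither $L$ nor any of its multipliers is the language of a single machine.*

The closest earlier result is that of Bridson and Gilman [BGi], by which a nilpotent group with a bijective context-free combing is virtually abelian. That theorem assumes the fellow traveller property, which $\mathcal P$ structures need not have.

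## 2. Preliminaries

A *generating set* for $G$ is a finite set $A$ with a map to $G$ for which the induced homomorphism $A^*\to G$, $w\mapsto\overline w$, is onto. We write $\ell(w)$ for the length of $w$, and $|g|$ for the least length of a word representing $g$. A *cross-section* is a language $L\subset A^*$ containing exactly one representative $w_g$ of each $g\in G$. Its *multipliers* and its *length function* are
$$L_a=\{(w_g,w_{g\overline a})\mid g\in G\}\quad(a\in A),\qquad \lambda_L(n)=\max\{\ell(w_g)\mid |g|\le n\}.$$
For nondecreasing functions, $f\preceq h$ means that $f(n)\le Ch(Cn+C)+C$ for some constant $C$.

Our reference for automata and grammars is [HU]. Pushdown automata are deterministic and accept by final state. This includes the languages accepted by empty stack. A *real-time counter automaton* is a pushdown automaton with no $\epsilon$-moves and only one stack letter besides the bottom marker.

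An *asynchronous two tape pushdown automaton* reads a pair $(u,v)$ from two one-way tapes, each with an end marker. Its state determines the tape from which the next letter is taken. An accepted pair is therefore read as exactly one shuffle of the two tapes, and these shuffles form a deterministic context-free language. For either kind of automaton, direct simulation decides acceptance in linear time [BSS, Proposition 2.2 and Lemma 2.3].

*Definition* [BSS]. A cross-section $L$ is a *$\mathcal P$ structure* if $L$ is the intersection of the languages of finitely many pushdown automata, and each $L_a$ is the intersection of the languages of finitely many asynchronous two tape pushdown automata. A group is in $\mathcal P$ if it has such a structure.

We say that the structure has *$k$ machines* if each of these intersections has at most $k$ terms.

Finite state automata suffice for any cross-section of a finite group. **From now on $G$ is infinite.** Every generating set then has at least two letters.

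**Lemma 2.1.** *Let $A$ generate $G$, and let $(g_e)_{e\in E}$ be a finite family of elements of $G$. There are nonempty words $c(e)\in A^*$ with $\overline{c(e)}=g_e$ such that $c(e)$ is not a prefix of $c(e')$ for $e\ne e'$.*

*Proof.* Choose distinct nonempty words of one common length, one for each $e$. Extend each on the right to a word representing $g_e$. ∎

The resulting homomorphism $c:E^*\to A^*$ is injective. A finite state automaton can decode it, recognizing each $e$ on reading the last letter of $c(e)$.

A subset of $\mathbb N^d$ is *linear* if it has the form $p+\mathbb Nq_1+\dots+\mathbb Nq_t$, and *semilinear* if it is a finite union of linear sets. The vectors of letter counts of the words of a context-free language form a semilinear set [P]. The semilinear sets are exactly those definable in Presburger arithmetic [GS]. In particular they are closed under intersection and projection, and semilinear relations are closed under composition.

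## 3. Programs and $\mathcal P$ languages

Fix a generating set $A=\{a_1,\dots,a_m\}$. Let $\Gamma$ be a finite alphabet not containing the symbol $\#$.

A *$k$-stack program* is a finite directed graph with a start vertex and a stop vertex, the latter having no outgoing edges. Each edge carries one of the instructions
$$\mathrm{push}_i\,b,\quad \mathrm{pop}_i\,b,\quad \mathrm{empty}_i,\quad \mathrm{write}\ a,\quad \mathrm{say}\ \gamma,\quad \mathrm{skip}.$$
Here $1\le i\le k$, $b$ belongs to a finite stack alphabet, $a\in A$ and $\gamma\in\Gamma\cup\{\#\}$. If the stack alphabet has one letter, we speak of a *$k$-counter program* and omit $b$.

A path is *$i$-legal* if, when its instructions with subscript $i$ are applied to an initially empty stack, each $\mathrm{pop}_i\,b$ finds $b$ on top, each $\mathrm{empty}_i$ finds the stack empty, and the stack is empty at the end. A *run* is a path from start to stop which is $i$-legal for every $i$. Its *value* is the product in $G$ of the letters it writes. Its *message* is the word it says.

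*Definition.* A program is a *catalogue* of $G$ if the following hold.

1. Each $g\in G$ is the value of exactly one run $r_g$.
2. There is an injection $\nu:G\to\Gamma^*$ such that the message of $r_g$ is
$$\nu(g)\,\#\,\nu(g\overline{a_1})\,\#\cdots\#\,\nu(g\overline{a_m})\,\#.$$
3. In every run, stack 1 is empty whenever a letter is said.

**Proposition 3.1.** *If $G$ has a $k$-stack catalogue, then it has a $\mathcal P$ structure over $A$ with $k$ machines and $\ell(w_g)=O(\ell(r_g))$. If the catalogue is a counter program, the machines can be taken to be real-time counter automata.*

*Proof.* Let $E$ be the set of edges. Put $g_e=\overline a$ if $e$ writes $a$, and $g_e=1$ otherwise. Take $c$ from Lemma 2.1 and put $w_g=c(r_g)$. By condition 1, these words form a cross-section $L$.

The automaton $M_i$ decodes its input, checks in its finite control that the edges form a path from start to stop, and uses its stack to check that the path is $i$-legal. It keeps the top letter of the simulated stack in its finite control, so it always knows whether that stack is empty. Each instruction is carried out on the last letter of its code word, so no $\epsilon$-moves are needed. For a counter program, $M_i$ is a counter automaton. The words accepted by all of $M_1,\dots,M_k$ are exactly those of $L$.

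Now fix $j$. We construct two tape automata $T_1,\dots,T_k$ for $L_{a_j}$. For $i\ge2$, the automaton $T_i$ runs $M_i$ on $u$ and, if $u$ is accepted, runs $M_i$ on $v$. The stack is empty between these two tasks.

The automaton $T_1$ remembers a vertex of the program for each tape, and reads in the following order.

- It reads $u$ until $\#$ has been said $j$ times.
- It reads $u$ through its next say edge, then reads $v$ through its next say edge, and fails if the two letters said differ. It repeats this until both letters are $\#$.
- It reads the rest of $u$, and then the rest of $v$.

Throughout, it performs the checks of $M_1$ on the tape it is reading. It also fails if the stack is nonempty at a say edge, or if a tape ends during one of the first two stages. It changes tapes only after a say edge or an end marker, when the stack is empty. Its one stack therefore checks correctly that each of the two paths is 1-legal.

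If all the $T_i$ accept $(u,v)$, it follows that $u=w_g$ and $v=w_h$ for some $g,h$. The comparison made by $T_1$ gives $\nu(g\overline{a_j})=\nu(h)$, so $h=g\overline{a_j}$. Conversely, conditions 2 and 3 ensure that every $T_i$ accepts every pair in $L_{a_j}$. ∎

The next lemma is Minsky's reduction to two counters [M]. We give the proof because we need it to preserve uniqueness of runs.

**Lemma 3.2.** *If a counter program satisfies conditions 1 and 2, then $G$ has a 2-counter catalogue.*

*Proof.* Assign distinct primes $p_1,\dots,p_d$ to the counters. Represent the contents $(n_1,\dots,n_d)$ by the contents $(0,N)$ of two new counters, where $N=\prod p_i^{n_i}$. Replace each edge acting on the counter with prime $p$ by a separate subgraph, entered by a skip edge, which begins as follows.

- For push, repeat any number of times: one $\mathrm{pop}_2$ and $p$ instructions $\mathrm{push}_1$.
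- For pop, repeat any number of times: $p$ instructions $\mathrm{pop}_2$ and one $\mathrm{push}_1$.
- For empty, repeat $\mathrm{pop}_2\,\mathrm{push}_1$ any number of times not divisible by $p$.

In each case the subgraph continues with $\mathrm{empty}_2$, any number of repetitions of $\mathrm{pop}_1\,\mathrm{push}_2$, and $\mathrm{empty}_1$.

The two tests determine the numbers of repetitions. Thus from $(0,N)$ there is exactly one passage through the subgraph if the old instruction is legal, and none otherwise. The passage ends at $(0,pN)$, $(0,N/p)$ or $(0,N)$ respectively.

Leave the other edges unchanged. Add an edge $\mathrm{push}_2$ before the old start vertex and an edge $\mathrm{pop}_2$ after the old stop vertex. The new runs correspond bijectively to the old ones, with the same values and messages, and condition 3 holds. ∎

## 4. $\mathcal P$ groups

**Theorem 4.1.** *A finitely generated group is in $\mathcal P$ if and only if it has solvable word problem. In that case it has, over every generating set, a $\mathcal P$ structure in which the language and each multiplier are defined by two real-time counter automata.*

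*Proof.* Necessity is [BSS, Theorem 4.2]. We recall the argument for later use. Given $w_g$ and $a$, one finds $w_{g\overline a}$ by testing words $v$ in shortlex order until $(w_g,v)\in L_a$. Starting from the normal form of the identity, one thus finds the normal form of any word, and can see whether it is again that of the identity.

Conversely, suppose that $G$ has solvable word problem, and let $A=\{a_1,\dots,a_m\}$ be any generating set. List the shortlex least representatives of the elements of $G$ in shortlex order as $u_0,u_1,\dots$. Define $n_j$ by $\overline{u_{n_j}}=\overline{u_na_j}$. Both $u_n$ and $n_j$ are computable from $n$. Hence so is the finite list $I_n$ of instructions which writes $u_n$ and then says
$$1^n\,\#\,1^{n_1}\,\#\cdots\#\,1^{n_m}\,\#.$$
Give the possible write and say instructions distinct nonzero digits in some fixed base. Let $F(n)$ be the integer whose digits, from the least significant, spell $I_n$.

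Every computable function $\mathbb N\to\mathbb N$ is computed by a deterministic machine with finitely many counters ([M], [HU, Chapter 7]). Such a machine is a counter program: the instruction "decrement, or branch if zero" becomes a pop edge and an empty edge, exactly one of which can be taken.

Our program begins with a loop which puts an arbitrary $n\ge0$ on a counter. From then on it is deterministic. It computes $F(n)$, extracts the digits by repeated division, performs the instruction corresponding to each digit, clears its counters, and stops. It has one run for each $n$, of value $\overline{u_n}$. So conditions 1 and 2 hold with $\nu(\overline{u_n})=1^n$. Lemma 3.2 and Proposition 3.1 complete the proof. ∎

**Corollary 4.2.** *The class $\mathcal P$ contains all finitely generated nilpotent, polycyclic and linear groups. It is closed under passing to finitely generated subgroups and to finite extensions.*

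*Proof.* The corresponding statements about solvability of the word problem are standard. For linear groups see [Ra]. ∎

The construction also applies to the synchronous structures of [ET]. There a group with a finite symmetric generating set is called *$\mathscr S_k$-automatic* if it has a cross-section which, together with its multipliers read synchronously, is accepted by quasi-realtime automata with $k$ integer counters and zero tests.

**Corollary 4.3.** *For $k\ge5$, a finitely generated group is $\mathscr S_k$-automatic if and only if it has solvable word problem.*

*Proof.* Necessity follows as before, since the multipliers are recursive. For sufficiency use the cross-section just constructed. Four counters check that $u,v\in L$ as the two words are read synchronously. For $L_{a_j}$, a fifth counter adds one for each $1$ said by $u$ between its $j$-th and $(j+1)$-st $\#$, and subtracts one for each $1$ said by $v$ before its first $\#$. This counter is required to end at zero. ∎

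## 5. Lengths of normal forms

A *verifier* for a cross-section $\{w_g\}\subset A^*$ is a nondeterministic multitape Turing machine with the following properties. It has no accepting computation on a word outside the cross-section. On $w_g$ it has exactly one, and this outputs
$$w_g\,\#\,w_{g\overline{a_1}}\,\#\cdots\#\,w_{g\overline{a_m}}\,\#.$$
Its *time* $t(n)$ is the greatest length of these accepting computations for $|g|\le n$. Note that $\ell(w_g)\le t(|g|)$.

**Theorem 5.1.** *For a nondecreasing function $f$ the following are equivalent.*

1. *Over some generating set, $G$ has a $\mathcal P$ structure with length function $\preceq f$.*
2. *Over every generating set, $G$ has a $\mathcal P$ structure with length function $\preceq f$.*
3. *Some cross-section of $G$ has a verifier with time $\preceq f$.*

*When these hold, $G$ has over every generating set a $\mathcal P$ structure with two machines and length function $\preceq f^2$.*

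*Proof.* We show that statement 1 gives such a verifier over any generating set $A$, and that a verifier over $A$ gives the required structures over $A$.

Let $L\subset B^*$ be a $\mathcal P$ structure with $\lambda_L\preceq f$. Lemma 2.1 gives a code $c:B^*\to A^*$ which preserves values in $G$, so $c(L)$ is a cross-section. For each $a\in A$ fix a word $b_1\dots b_s$ over $B$ representing $\overline a$.

The verifier decodes its input as $c(v_0)$ and tests whether $v_0\in L$. For each $a$ it then guesses words $v_1,\dots,v_s$ and tests whether $(v_{i-1},v_i)\in L_{b_i}$ for all $i$. The word it outputs for $a$ is $c(v_s)$. The tests are deterministic and take linear time, and exactly one sequence of guesses passes them. The time is $O(\lambda_L(Cn+C))$ for a constant $C$, and so is $\preceq f$.

Now suppose that we have a verifier over $A$ with time $t$. Represent each of its tapes by two stacks, holding the parts on either side of the head, and add an unused stack numbered 1. Our program guesses an input letter by letter, writing each letter and placing it on the input tape. It rewinds that tape and simulates the verifier. If the verifier accepts, the program says the output, clears the stacks, and stops. This is a catalogue with $\nu(g)=w_g$ and $\ell(r_g)=O(t(|g|))$. Proposition 3.1 gives a structure with length function $\preceq t$.

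To obtain two machines, first replace the verifier by its usual one tape simulation [HU, Chapters 7 and 12]. This takes time $O(t^2)$ and introduces no new choices. Let stack 1 hold the cells to the left of the head and stack 2 the rest. After acceptance, return the head to the left end and say the output while popping stack 2. This is a 2-stack catalogue. ∎

**Corollary 5.2.** *Suppose that, for some cross-section of $G$, the normal form of any word can be computed in polynomial time. Then $G$ has a $\mathcal P$ structure with two machines and polynomially bounded length function.*

*Proof.* On input $w$, compute the normal forms of $w,wa_1,\dots,wa_m$, and accept if the first is $w$. Since $w_g$ can be computed from a shortest word for $g$, its length is polynomially bounded in $|g|$. So this verifier has polynomial time. ∎

**Corollary 5.3.** *For every computable nondecreasing function $f$ there is a finitely presented $\mathcal P$ group none of whose $\mathcal P$ structures has length function $\preceq f$.*

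*Proof.* By diagonalization there is a recursive set $S\subset\mathbb N$ for which membership of $n$, given in unary, cannot be decided in space $O(f(n^2)+n)$. Consider the standard example
$$H=\langle a,b,c,d\mid b^{-n}ab^n=d^{-n}cd^n\ \ (n\in S)\rangle.$$
It is the double of a free group along a subgroup with decidable membership. By the normal form theorem for amalgams, $H$ has solvable word problem, and $b^{-n}ab^n=d^{-n}cd^n$ holds only when $n\in S$. Clapham [C] proved that every finitely generated group with solvable word problem embeds in a finitely presented group with solvable word problem. Embed $H$ in such a group $G$. By Theorem 4.1, $G\in\mathcal P$.

For any $\mathcal P$ structure $L$ on $G$, the algorithm recalled in the proof of Theorem 4.1 treats words of length $n$ in space $O(\lambda_L(n)+n)$. If $\lambda_L\preceq f$, it decides $S$ in space $O(f(Cn+C)+n)$ for some $C$, a contradiction. ∎

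## 6. Nilpotent groups

**Theorem 6.1.** *A finitely generated virtually nilpotent group has, over every generating set, a $\mathcal P$ structure with two machines in which the normal form of $g$ has length $O(|g|+1)$.*

We shall describe a short word for $g$ by a bounded number of integers, and compute with these in binary. The following lemma is an effective form of estimates familiar from the study of growth [Bs].

**Lemma 6.2.** *Let $N$ be a finitely generated group of integral unitriangular matrices. There are $s_1,\dots,s_r\in N$ and a map $\sigma:N\to\mathbb Z^r$ such that*
$$h=s_1^{\sigma_1(h)}\cdots s_r^{\sigma_r(h)},\qquad \sum_j|\sigma_j(h)|=O(|h|+1),$$
*and $\sigma(h)$ is computable in polynomial time from the matrix $h$, all integers being written in binary.*

*Proof.* Let $X$ be a symmetric generating set, and let $\mathfrak n$ be the rational Lie algebra generated by $\log X$. By the Baker–Campbell–Hausdorff formula, $\mathfrak n$ contains $\log N$. Let $\mathfrak n_i$ be its lower central series and put $N_i=N\cap\exp\mathfrak n_i$. The logarithm induces a homomorphism $\pi_i:N_i\to\mathfrak n_i/\mathfrak n_{i+1}$ with kernel $N_{i+1}$. For $x_1,\dots,x_i\in X$ we have
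$$\pi_i([x_1^{e_1},\dots,x_i^{e_i}])=e_1\cdots e_i\,\pi_i([x_1,\dots,x_i]),\tag{1}$$
and these elements span $\mathfrak n_i/\mathfrak n_{i+1}$.

We first show that
$$\|\pi_i(h)\|=O(|h|^i)\qquad(h\in N_i).\tag{2}$$
Write $h=e^{X_1}\cdots e^{X_n}$ with $n=|h|$ and all $X_l\in\log X$. The part of degree $j$ in the Baker–Campbell–Hausdorff series for $\log h$ lies in $\mathfrak n_j$. As a noncommutative polynomial in the $X_l$, it has coefficients whose absolute values sum to at most the coefficient of $z^j$ in $-\log(2-e^{nz})$. Its norm is therefore $O(n^j)$. Only the degrees $j\le i$ survive modulo $\mathfrak n_{i+1}$, and (2) follows.

For each $i$, choose commutators $\kappa=[x_1,\dots,x_i]$ whose images form a basis of $\mathfrak n_i/\mathfrak n_{i+1}$. Since $N_i$ is finitely generated, these images generate a subgroup of finite index in $\pi_i(N_i)$. Choose a finite set $T_i\subset N_i$ representing its cosets. For $h\in N_i$ there is then a unique expression
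$$\pi_i(h)=\sum_\kappa m_\kappa\pi_i(\kappa)+\pi_i(t),\qquad m_\kappa\in\mathbb Z,\quad t\in T_i.$$

Given $\kappa$, let $b$ be the least positive integer with $b^i>|m_\kappa|$. By (2), $b=O(|h|+1)$. Write $m_\kappa=\sum_{j=0}^{i-1}d_jb^j$, where the $d_j$ are the base $b$ digits of $|m_\kappa|$ taken with the sign of $m_\kappa$ (all zero if $m_\kappa=0$). By (1), the element
$$\prod_{j=0}^{i-1}[x_1^{d_j},x_2^b,\dots,x_{j+1}^b,x_{j+2},\dots,x_i]$$
has image $m_\kappa\pi_i(\kappa)$. Multiply these elements over all $\kappa$. Then multiply by all the elements of $T_i$ in a fixed order, giving $t$ exponent one and the others exponent zero.

The result $u$ is a product of powers of a sequence of elements which does not depend on $h$, with exponents $O(|h|+1)$. Moreover $u^{-1}h\in N_{i+1}$ and $|u^{-1}h|=O(|h|+1)$. Starting with $i=1$ and repeating this step until $N_i=1$ defines $\sigma$.

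The entries of $s^e$, for a fixed unitriangular matrix $s$, are polynomials in $e$. The procedure thus uses a bounded number of arithmetic operations, divisions with remainder and extractions of integer roots. It takes polynomial time. ∎

*Proof of Theorem 6.1.* The group $G$ has a torsion-free nilpotent subgroup $N$ of finite index, and $N$ is isomorphic to a group of integral unitriangular matrices [Ba]. Choose a transversal $T$ containing $1$, so that each $g$ is uniquely $ht$ with $h\in N$ and $t\in T$. There are finitely many relations $t\overline a=h_{t,a}t'$ with $h_{t,a}\in N$ and $t'\in T$. They show that the length of $h$ in $N$ is $O(|g|)$. Let $\nu(g)$ consist of the entries of $h$ in binary, followed by a symbol for $t$. The same relations allow us to compute $\nu(g\overline a)$ from $\nu(g)$ in polynomial time.

We construct a 2-stack catalogue. Fix words over $A$ for the elements $s_j^{\pm1}$ of Lemma 6.2 and for the elements of $T$. For $j=1,\dots,r$ the program guesses an integer $e_j$, choosing a sign only if $e_j\ne0$. It does this by writing the word for $s_j^{\pm1}$ exactly $|e_j|$ times, pushing a tally onto stack 1 each time.

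Before passing to the next $j$, it converts these tallies to binary. It pops them, pushing one tally onto stack 2 for every two removed. It then pushes the parity digit onto stack 1, moves the tallies back from stack 2, and repeats until none remain. The number of tallies is halved in each round, so this takes $O(|e_j|+1)$ steps. The sign and a separator are then pushed onto stack 1.

Next the program guesses $t\in T$ and writes its word. Using the two stacks as a tape, it deterministically computes $h=s_1^{e_1}\cdots s_r^{e_r}$ and tests whether $\sigma(h)=(e_1,\dots,e_r)$. If the test fails, the path cannot be continued. If it succeeds, the program computes the message required for $g=ht$, moves it to stack 2 leaving stack 1 empty, and says it while emptying stack 2.

Each $g$ is the value of exactly one run, so this is a catalogue. In that run the guesses and conversions take $O(|g|+1)$ steps. The remaining computation takes time polynomial in the length of the binary data, which is $O(\log(|g|+2))$. Hence $\ell(r_g)=O(|g|+1)$, and Proposition 3.1 applies. ∎

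We now show that one machine is not enough, however long the normal forms are allowed to be.

**Theorem 6.3.** *Let $L$ be a $\mathcal P$ structure for a free nilpotent group of rank at least two and class $c$. If $c\ge4$, then $L$ is not regular. If $c\ge15$, then neither $L$ nor any of its multipliers is the language of a single machine.*

The proof needs two lemmas. A *nested family of dimension $d$* is a set of words with a bijective parametrization
$$w(m)=u_0\,v_1^{m_{i(1)}}u_1\cdots v_{2d}^{m_{i(2d)}}u_{2d},\qquad m\in\mathbb N^d,\tag{3}$$
of the following kind. Each index $1,\dots,d$ equals $i(p)$ for exactly two positions, which we call a *pair* and denote $p,p^*$. No two pairs cross, that is, we never have $p<q<p^*<q^*$. The words $u_p$ and $v_p$ may be empty.

Without the requirement of bijectivity, these are the Dyck loops of [IRS], and the following is a version of the description of sparse context-free languages given there.

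**Lemma 6.4.** *An unambiguous context-free language of polynomial growth is a finite disjoint union of nested families. If the language is regular, we may take $v_p$ to be empty whenever $p>p^*$.*

*Proof.* Take an unambiguous grammar with no useless nonterminals. An *$S$-context* is a derivation tree with root $S$ and exactly one unexpanded leaf, also labelled $S$. The $S$-contexts form a monoid under grafting. This monoid is free, as one sees by cutting at each occurrence of $S$ on the path from the root to the unexpanded leaf.

Suppose that it has two distinct free generators. Insert their $2^n$ products of length $n$ at an $S$-node of a fixed complete derivation tree. Each resulting tree has $O(n)$ nodes, and it determines the inserted context once the node at the bottom of that context is specified. We obtain exponentially many trees, and hence exponentially many words, of size $O(n)$. This contradicts polynomial growth. So the monoid is trivial or is generated by one context $C_S$.

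In a complete tree with root $S$, each occurrence of $S$ determines a context, which must be a power of $C_S$. All these occurrences therefore lie on one branch. Thus the tree is uniquely $C_S^n$ grafted onto a tree in which $S$ occurs only at the root.

We claim that, for any set $W$ of nonterminals and $S\in W$, the yields of the complete trees with root $S$ and all nonterminals in $W$ form a finite disjoint union of nested families. In the decomposition above, $n$ is arbitrary if $C_S$ exists and uses only nonterminals in $W$. Otherwise $n=0$. The remaining tree consists of one of finitely many productions, followed by subtrees using only $W-\{S\}$. By induction on $|W|$ their yields fall into nested families, which we concatenate. If $C_S$ has yield $xSy$, then $C_S^n$ surrounds the result by the new pair $x^n,y^n$. Different choices give different trees, and so different words. This proves the claim.

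For a regular language use the right-linear grammar of a deterministic finite state automaton. Then $y$ is always empty. ∎

Parikh's theorem is a standard tool for intersections of context-free languages; see [Br] for its use on word problems. Here it turns multiplication into affine maps of the parameters.

Recall that a finitely generated torsion-free nilpotent group $G$ is a lattice in a simply connected nilpotent Lie group $\exp\mathfrak g$. Multiplication is polynomial in exponential coordinates, $\log G$ spans $\mathfrak g$, and each connected Lie subgroup is the exponential of its Lie algebra [Rg, Chapter II].

**Lemma 6.5.** *Suppose that such a group $G$ has a $\mathcal P$ structure which is a finite disjoint union of nested families. Let (3) be one of largest dimension, and put*
$$X_p=\log\bigl((\overline{u_p\cdots u_{2d}})^{-1}\ \overline{v_p}\ \overline{u_p\cdots u_{2d}}\bigr).$$
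*Then for each $Y\in\mathfrak g$ there are affine functions $V_1,\dots,V_d:\mathbb R^d\to\mathbb R$ such that, for all $m\in\mathbb R^d$,*
$$Y=\sum_{p=1}^{2d}V_{i(p)}(m)\,e^{-m_{i(2d)}\operatorname{ad}X_{2d}}\cdots e^{-m_{i(p+1)}\operatorname{ad}X_{p+1}}X_p.\tag{4}$$

*Proof.* Evaluation of the $j$-th family extends to a polynomial map $\varphi_j:\mathbb R^{d_j}\to\exp\mathfrak g$. Number the chosen family 1, so that
$$\varphi(m):=\varphi_1(m)=\overline{u_0\cdots u_{2d}}\ e^{m_{i(1)}X_1}\cdots e^{m_{i(2d)}X_{2d}}.$$
For $g\in G$ put
$$R_{jk}(g)=\{(m,m')\in\mathbb N^{d_j}\times\mathbb N^{d_k}\mid \varphi_j(m)g=\varphi_k(m')\}.$$

We first show that these sets are semilinear. Take one of the machines defining $L_a$. A nondeterministic finite transducer can read its accepted shuffles, guess factorizations of the two words according to the patterns (3) of families $j$ and $k$, with all exponents independent, and output a separate letter for each copy of each $v_p$. The output language is context-free. By Parikh's theorem the exponent vectors accepted by the machine form a semilinear set. Equating the exponents in each pair and intersecting over the machines shows that $R_{jk}(\overline a)$ is semilinear. Taking compositions and finite unions gives the same for every $R_{jk}(g)$.

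Fix $g$. Each $R_{1k}(g)$ is the graph of an injective partial map, and their domains cover $\mathbb N^d$. Finitely many proper affine subspaces cannot cover $\mathbb N^d$. So some $R_{1k}(g)$ contains a linear set
$$(p,p')+\sum_t\mathbb N(q_t,q_t')$$
in which the $q_t$ span $\mathbb R^d$. For integers $n_t$ we have $\sum n_tq_t=0$ if and only if $\sum n_tq'_t=0$. This follows by separating positive and negative coefficients, since we are in the graph of an injective map. Hence the linear set lies in the graph of an injective affine map $T:\mathbb R^d\to\mathbb R^{d_k}$. By maximality of $d$, the map $T$ is bijective. The polynomial identity
$$\varphi_k(Tm)=\varphi(m)g$$
holds on the Zariski dense set $p+\sum\mathbb Nq_t$, and so on all of $\mathbb R^d$.

Now consider the real algebraic group
$$K=\{(T,h)\in\operatorname{Aff}(\mathbb R^d)\times\exp\mathfrak g\mid \varphi(Tm)h=\varphi(m)\text{ for all }m\}.$$
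If $g$ and $g'$ lead to the same index $k$, with maps $T$ and $T'$, then $(T'^{-1}T,\,g'g^{-1})\in K$. Thus finitely many cosets of the projection of $K$ to $\exp\mathfrak g$ cover $G$. A real algebraic set has finitely many components [W], so the same is true of the projection $\exp\mathfrak h$ of the identity component of $K$. Every element of $G$ therefore has a positive power in $\exp\mathfrak h$. It follows that $\mathfrak h$ contains $\log G$, and so $\mathfrak h=\mathfrak g$.

For each $Y$ there is consequently a one-parameter subgroup $(T_s,e^{-sY})$ of $K$. Differentiate $\varphi(T_sm)=\varphi(m)e^{sY}$ at $s=0$ and translate on the left by $\varphi(m)^{-1}$. This gives (4), where the $V_i$ are the coordinates of the affine vector field $\frac{d}{ds}T_sm\big|_{s=0}$. ∎

*Proof of Theorem 6.3.* Suppose that one of the assertions fails. Deterministic context-free languages are unambiguous [HU, Chapter 10]. So $L$ is unambiguous if it is regular or is the language of one machine. If some $L_a$ is the language of one machine, then deleting the end markers and the letters of the second tape maps the accepted shuffles bijectively onto $L$. Making the same deletions in an unambiguous grammar for the shuffles shows again that $L$ is unambiguous. Also $L$ has polynomial growth, since the group does. Lemmas 6.4 and 6.5 therefore apply. We shall restrict (4) to a suitable line and then pass to a quotient of $\mathfrak g$.

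*Choice of a line.* Let $x_r$ be the image of $X_r$ in $\mathfrak g/[\mathfrak g,\mathfrak g]$. Call a pair *balanced* if $x_r+x_{r^*}=0$. Putting $m=0$ in (4) shows that not every pair is balanced. Let $q$ be the last position which belongs to an unbalanced pair and has $x_q\ne0$. Let $p$ be the last position with $x_p\ne0$ and $\min(p,p^*)\le q$. Then $p\ge q$. If $p>q$, the pair of $p$ is balanced, and both $q$ and $q^*$ lie strictly between $p^*$ and $p$.

We claim that
$$\text{if $r>p$ and $x_r\ne0$, then the pair of $r$ is balanced and $r^*>p$.}\tag{5}$$
The pair is balanced by the choice of $q$, and $r^*>q$ by the choice of $p$. This proves (5) if $p=q$. If $p>q$, then $r^*\ne p$ since $p^*<p$, and $q<r^*<p$ would give the crossing $p^*<r^*<p<r$. So (5) holds in this case too. It follows that
$$\sum_{r>p}V_{i(r)}(m)X_r\in[\mathfrak g,\mathfrak g]\tag{6}$$
for any functions $V_i$.

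Define $b\in\mathbb R^d$ by $b_{i(p)}=1$ and, if $p>q$, $b_{i(q)}=\delta$ for a small $\delta>0$. All other coordinates are zero. Put $y_r=\sum_{s\ge r}b_{i(s)}x_s$. By (5), $y_r=0$ for $r>p$, and $y_p=x_p$. If $p=q$, then each $y_r$ with $r\le p$ is $x_p$ or $x_p+x_{p^*}$. If $p>q$, it is one of
$$x_p,\qquad x_p+\delta x_{\max(q,q^*)},\qquad x_p+\delta(x_q+x_{q^*}),\qquad \delta(x_q+x_{q^*}).$$
In both cases these vectors are nonzero. Choose a linear form $\alpha$ which vanishes on none of them, with $\alpha(x_p)=1$, and put $\mu_r=\alpha(y_r)$. Then $\Lambda=\{\mu_r\mid r\le p\}$ consists of at most four nonzero numbers, while $\mu_r=0$ for $r>p$.

*Passage to a quotient.* Let $M=\mathbb R[\xi]/(\xi^c)$. Make $\mathbb RD\oplus M$ a Lie algebra by declaring $M$ abelian and $[D,F]=\xi F$ for $F\in M$. This algebra is nilpotent of class $c$. The element $X_p$, together with lifts of a basis of $\ker\alpha$, freely generates $\mathfrak g$ as a nilpotent Lie algebra of class $c$. Since the rank is at least two, we can take $Y$ to be one of these lifts. Define a homomorphism $\theta:\mathfrak g\to\mathbb RD\oplus M$ by sending $X_p$ to $D$, $Y$ to $1\in M$, and the other generators to zero. The coefficient of $D$ in $\theta X_r$ is $\alpha(x_r)$.

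Take the $V_i$ given by Lemma 6.5 for this $Y$, and put $m=\tau b$. Define $W_0=0$ and
$$W_r=e^{-\tau\operatorname{ad}Z_r}\bigl(W_{r-1}+V_{i(r)}(\tau b)\,\theta X_r\bigr),\qquad Z_r=b_{i(r)}\theta X_r.$$
Equation (4) says that $W_{2d}=1$ for all $\tau$. Write $Z_r=\beta D+f$, where $\beta=\mu_r-\mu_{r+1}$ and $f\in M$. For $a\in\mathbb R$ and $F\in M$,
$$e^{-\tau\operatorname{ad}Z_r}(aD+F)=\begin{cases}aD+\dfrac a\beta f+e^{-\beta\tau\xi}\Bigl(F-\dfrac a\beta f\Bigr)&\text{if }\beta\ne0,\\[2mm] aD+F+\tau a\xi f&\text{if }\beta=0.\end{cases}\tag{7}$$
By induction it follows that
$$W_r=a_r(\tau)D+\sum_{s\le r+1}e^{-(\mu_s-\mu_{r+1})\tau\xi}F_{r,s}(\tau),$$
where $a_r$ is affine and each $F_{r,s}$ is a polynomial in $\tau$ of degree at most two with coefficients in $M$.

At step $p$ we have $Z_p=D$, so the whole $M$-component is multiplied by $e^{-\tau\xi}$ and no term with $s=p+1$ arises. Thus the $M$-component of $W_p$ involves only the exponentials $e^{-\mu\tau\xi}$ with $\mu\in\Lambda$. At every later step $\beta=0$. By (6) and (7), these later steps together add a polynomial of degree at most two with coefficients in $\xi M$. The equation $W_{2d}=1$ therefore gives
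$$F_0(\tau)+\sum_{\mu\in\Lambda}e^{-\mu\tau\xi}F_\mu(\tau)=0,\qquad F_0(0)\in-1+\xi M,\tag{8}$$
where all the polynomials $F_0,F_\mu$ have degree at most two in $\tau$.

If $L$ is regular, we can say more. By Lemma 6.4 the second $X_r$ of each pair is zero. Hence $p=q$ and $Z_r=0$ for all $r\ne p$. In this case $\Lambda=\{1\}$ and the polynomials in (8) have degree at most one.

*The contradiction.* For $\mu\in\Lambda\cup\{0\}$, let $h_\mu(z)$ be the real polynomial whose coefficient of $z^j$ is the coefficient of $\tau^j\xi^j$ in $F_\mu$. Put
$$h(z)=h_0(z)+\sum_{\mu\in\Lambda}h_\mu(z)e^{-\mu z}.$$
For $n<c$, the coefficient of $z^n$ in $h$ equals the coefficient of $\tau^n\xi^n$ on the left of (8). So $h$ vanishes to order at least $c$ at zero.

On the other hand, $h$ satisfies a monic homogeneous linear differential equation with constant coefficients, of order $3(|\Lambda|+1)\le15$. In the regular case it satisfies one of order 4. Under either hypothesis on $c$, it follows that $h=0$. The functions $z^je^{-\mu z}$ are linearly independent, so $h_0=0$. But $h_0(0)=-1$ by (8), a contradiction. ∎

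*Remark.* The proof of [BSS, Theorem 5.2] gives the free nilpotent groups of class two $\mathcal P$ structures with regular languages. We do not know whether those of class three have such structures, and we have not tried to optimize the constant 15.
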